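\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dm}[1]{{\Delta m^2_{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{\bf Extracting the Mass Ordering at a Neutrino Factory with and without Charge Identification: the Optimal Exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the exposure needed to find the sign of $\dm{31}$ at a neutrino factory depends on $s=\sin\theta_{13}$, on $\alpha\simeq\dm{21}/|\dm{31}|$ and on the muon charge misidentification rate $\eta$. All six oscillation parameters, the normalization and the matter density are left free. We first show that the charge-blind muon spectra from $\mu^+$ and $\mu^-$ running fix the appearance and disappearance probabilities separately. It follows that there is no sign degeneracy unless $s=\alpha=0$, even if the density profile is an unknown function, subject to one positivity condition. Without charge identification an exposure of order $(s+\alpha)^{-4}$ is necessary and sufficient, uniformly in the CP phase. For unknown constant density below the magic baseline, and any $\eta$, the optimal exposure is of order $[\,s^2(s+\alpha)^2/((s+\alpha)^2+\eta)+\alpha^4\,]^{-1}$. The results are analytic and hold up to constant factors, which we do not compute.
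\end{abstract}

\section{Introduction}

A neutrino factory produces muons of both charges in the detector, one from the appearance channel and one from the disappearance channel. Freund, Huber and Lindner \cite{FHL} pointed out that matter effects reveal the sign of $\dm{31}$ even if the two are not separated. Their simulation reached $\sin^22\theta_{13}\simeq10^{-2}$ without charge identification and about $10^{-4}$ with it. It assumed $\dm{21}=0$, a fixed $\theta_{23}$ and a known constant density.

Later studies relaxed these assumptions numerically. Correlations were included in \cite{FHL2}, and detectors with partial or no charge separation were simulated in \cite{AHO,HS,DG}. At $\theta_{13}=0$ the ordering can still be found from $\nu_\mu$ disappearance \cite{GJK}, and de~Gouv\^ea and Winter showed in a simulation that this needs no charge identification \cite{GW}. Today $\sin\theta_{13}\simeq0.15$ is known, and a global fit prefers normal ordering at $3.9\sigma$ \cite{global}.

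Such studies treat chosen setups and Earth models with few parameters. To our knowledge they leave two questions open. Can a change of the other parameters and of the density profile make the wrong ordering fit charge-blind data exactly? And how does the best achievable sensitivity scale once this freedom is allowed? We answer both. With $s=\sin\theta_{13}$, $\alpha\simeq\dm{21}/|\dm{31}|$ and $\eps=s+\alpha$, the optimal exposure is
\begin{align}
N&\asymp \eps^{-4} &&\text{(no charge identification, unknown profile)},\label{law1}\\
N&\asymp I_\eta^{-1},\quad I_\eta=\frac{s^2\eps^2}{\eps^2+\eta}+\alpha^4 &&\text{(misidentification $\eta$, constant density)}.\label{law2}
\end{align}
Here $\asymp$ means equality up to factors bounded above and below, uniformly in all oscillation parameters and in $\eta$. The hypotheses are given in sections~\ref{sec:analytic} and~\ref{sec:frame}.

The basic mechanism differs from that of \cite{FHL}, where the two channels reinforce each other. We show that they can never cancel in both polarities. The reason is that antineutrino probabilities are neutrino probabilities at negative energy, while the ratio of the two fluxes is not an even function of energy.

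Section~\ref{sec:analytic} collects the oscillation formulae and section~\ref{sec:frame} defines the experiment. Section~\ref{sec:rates} separates the channels and excludes sign degeneracies. Section~\ref{sec:stat} relates exposure to a distance between spectra, and section~\ref{sec:results} proves eqs.~(\ref{law1}) and~(\ref{law2}).

\section{Analytic Description for an Arbitrary Density Profile}\label{sec:analytic}

Let $x\in[0,1]$ be the position in units of the baseline $L$, and let $u=L/2E$. The evolution matrix obeys
\begin{equation}
i\,\partial_xS=\big[uM+V(x)\Pi_e\big]S,\qquad M=U\,{\rm diag}(0,\dm{21},\dm{31})\,U^\dagger ,
\end{equation}
where $V=\sqrt2G_Fn_eL$, $\Pi_e$ projects on $\nu_e$, and $U$ has the standard parameterization. The probabilities $P_{lm}(u)=|S_{ml}|^2$ at $x=1$ extend to entire functions of $u$. For antineutrinos $M\to M^*$ and $V\to-V$. Complex conjugation then gives the known relation (see e.g.\ \cite{MP})
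\begin{equation}
\bar P_{lm}(u)=P_{lm}(-u).\label{cross}
\end{equation}

We use $\Delta=\dm{31}-c_{12}^2\dm{21}$, whose sign is the ordering. The reflection $\Delta\to-\Delta$ is the approximate degeneracy of \cite{GJK}. We define $\alpha=\dm{21}/|\Delta|$ and $q=\sin^22\theta_{23}$. The phase $\delta$ is arbitrary, and
\begin{equation}
\begin{gathered}
0<\Delta_-\le|\Delta|\le\Delta_+,\qquad 0\le\alpha\le\tfrac1{10},\qquad 0\le s\le\tfrac14,\\
0.2\le s_{12}^2\le0.4,\qquad 0.3\le s_{23}^2\le0.7 .
\end{gathered}\label{range}
\end{equation}
These ranges contain the measured values. They imply $|U_{e1}|>|U_{e2}|>0$ and $U_{\mu j}\ne0$ for all $j$. For example, $|U_{\mu1}|\ge\sqrt{0.06}-\frac14\sqrt{0.56}>0$.

\subsection*{Admissible profiles}

Put $\phi(x)=\int_0^xV$, $\Phi=\phi(1)$ and
\begin{equation}
Y=\iint_{0<y<x<1}\sin\big(\phi(x)-\phi(y)\big)\,dx\,dy .
\end{equation}
We admit \emph{every} measurable profile with
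\begin{equation}
0\le V\le V_{\max},\qquad Y\ge Y_0,\label{class}
\end{equation}
for fixed positive $V_{\max}$ and $Y_0$. Some such condition is needed, since in vacuum the orderings coincide at $\alpha=0$. The class is compact under uniform convergence of $\phi$, and the probabilities are continuous in $\phi$.

The inequality $Y>0$ holds in the following cases.
\begin{itemize}
\item Any profile with $0<\Phi\le\pi$, because the integrand is non-negative.
\item Any constant density, where $Y=(\Phi-\sin\Phi)/\Phi^2$. At fixed $\Phi$, a deviation from constancy changes $Y$ by at most $\frac14\int|V-\Phi|$. The setup of \cite{FHL} has $\Phi\simeq5.95$ and $Y\simeq0.18$, so a mean absolute deviation of $11\%$ is allowed.
\item Any symmetric profile up to its magic baseline \cite{HW}. By this we mean $0<\Phi<2\pi$ and $\gamma(1)\ge0$, where $\gamma(x)=\int_{1/2}^x\cos(\phi-\Phi/2)$. Indeed $Y=4\int_{1/2}^1\gamma\sin(\phi-\Phi/2)$, and $\gamma$ first rises and then can only fall.
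\end{itemize}

\subsection*{Low energies}

Let $\Pi_j$ be the eigenprojections of $M$. In the interaction picture the blocks $\Pi_j\Pi_e\Pi_k$ with $j\ne k$ oscillate. By the Riemann--Lebesgue lemma their integrals over $[0,x]$ vanish uniformly in $x$ as $u\to\infty$. An integration by parts in the evolution equation gives
\begin{equation}
S=e^{-iuM}\exp\Big(-i\Phi\sum_j\Pi_j\Pi_e\Pi_j\Big)+o(1).\label{low}
\end{equation}
Thus $P_{l\mu}$ approaches a trigonometric polynomial in $u$. For $\alpha>0$ its Fourier coefficient at frequency $|\dm{jk}|$ has modulus $|U_{lj}U_{\mu j}U_{lk}U_{\mu k}|$. For $\alpha=0$ the only possible positive frequency is $|\Delta|$.

\subsection*{Expansion in $s$ and $\alpha$}

The $23$-rotation and the phase $\delta$ commute with $\Pi_e$. As usual \cite{series} we remove them, and call the remaining evolution matrix $\tilde S$. Then
\begin{align}
S_{\mu e}&=c_{23}\tilde S_{21}+s_{23}e^{i\delta}\tilde S_{31},\\
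S_{\mu\mu}&=c_{23}^2\tilde S_{22}+s_{23}^2\tilde S_{33}+s_{23}c_{23}\big(e^{-i\delta}\tilde S_{23}+e^{i\delta}\tilde S_{32}\big).
\end{align}
After subtracting $c_{12}^2\dm{21}$ from the diagonal, the mass matrix in this basis is
\begin{equation}
\tilde M=\begin{pmatrix}s^2\Delta_e-\dm{21}\cos2\theta_{12}&a\,c_{13}&s\,c_{13}\Delta_e\\ a\,c_{13}&0&-as\\ s\,c_{13}\Delta_e&-as&\Delta-s^2\Delta_e\end{pmatrix},\label{Mt}
\end{equation}
with $a=\dm{21}s_{12}c_{12}$ and $\Delta_e=\Delta+\dm{21}\cos2\theta_{12}$. We also put $b=s\Delta$ and $k=u\Delta$, so that $a\asymp\alpha$ and $|b|\asymp s$. Define
\begin{align}
F(k)&=\int_0^1e^{-ik(1-x)-i\phi(x)}dx,\\
G(k,k')&=\iint_{0<y<x<1}e^{-ik(1-x)-i(\phi(x)-\phi(y))-ik'y}\,dx\,dy .
\end{align}
Note that ${\rm Im}\,G(0,0)=-Y$. The Dyson series around ${\rm diag}(V,0,k)$ gives
\begin{align}
\tilde S_{21}&=-iuaF(0)+O(\eps^2),\qquad \tilde S_{31}=-iubF(k)+O(\eps^2),\nonumber\\
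\tilde S_{22}&=1-u^2a^2G(0,0)+O(\eps^3),\nonumber\\
\tilde S_{33}&=e^{-ik}(1+iks^2)-u^2b^2G(k,k)+O(\eps^3),\\
\tilde S_{23}&=iuas\int_0^1e^{-ikx}dx-u^2ab\,G(0,k)+O(\eps^3),\nonumber
\end{align}
and $\tilde S_{32}$ is the last expression with $G(k,0)$ in place of $G(0,k)$. For bounded $u$ the remainders are uniform in all parameters and profiles. Hence
\begin{equation}
P_{e\mu}=Q+O(\eps^3),\qquad P_{\mu\mu}=1-q\sin^2\frac k2+T+O(\eps^3),\label{exp}
\end{equation}
where
\begin{equation}
Q=u^2\big|c_{23}aF(0)+s_{23}e^{i\delta}bF(k)\big|^2 .\label{Q}
\end{equation}
Both $Q$ and $T$ are quadratic forms in $(s,\alpha)$, with coefficients entire in $u$ and continuous in the other parameters.

We need only the behaviour of the function $T$ at large $u$. Since $G(k,k)$, $G(0,k)$ and $G(k,0)$ tend to zero,
\begin{equation}
\frac{T}{u^2}=-2c_{23}^2a^2\,\re\big[(c_{23}^2+s_{23}^2e^{ik})G(0,0)\big]+o(1).\label{T}
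\end{equation}
The coefficient of $\sin k$ in this expression is $-\frac12qa^2Y$.

\subsection*{The case $\alpha=0$}

Here the state $2$ decouples, so $P_{e\mu}=P_{\mu e}$ and $P_{e\mu}+P_{\mu\mu}=1-\frac q4|1-\tilde S_{33}|^2$. For any $s$,
\[
\tilde S_{33}=1-ikc_{13}^2-k^2c_{13}^2\big[\tfrac12c_{13}^2+s^2G(0,0)\big]+O(k^3).
\]
It follows that
\begin{equation}
P_{e\mu}+P_{\mu\mu}=1-\tfrac14qc_{13}^4\Delta^2u^2+\tfrac12qc_{13}^4s^2Y\Delta^3u^3+O(u^4).\label{cubic}
\end{equation}

\section{Experimental Framework}\label{sec:frame}

We consider one baseline and unpolarized stored muons of one energy $E_\mu$, with the same exposure $N$ (muon decays times detector mass) in each polarity. Neutrino energies lie in an interval $[E_{\rm th},E_\mu]$ with $E_{\rm th}>0$. With $t=E/E_\mu$ the spectra are $g_e=12t^2(1-t)$ and $g_\mu=2t^2(3-2t)$ \cite{Geer}. By eq.~(\ref{cross}), the wrong sign and right sign rates per unit exposure for stored $\mu^\pm$ are
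\begin{equation}
\begin{aligned}
w_+&=\xi g_e\sigma\,P_{e\mu}(u),&\qquad r_+&=\xi g_\mu\bar\sigma\,P_{\mu\mu}(-u),\\
w_-&=\xi g_e\bar\sigma\,P_{e\mu}(-u),& r_-&=\xi g_\mu\sigma\,P_{\mu\mu}(u).
\end{aligned}\label{rates}
\end{equation}
The functions $\sigma(E)$ and $\bar\sigma(E)$ contain cross sections, efficiencies and constant factors. They are known, continuous and positive, and otherwise arbitrary. A near detector needs no charge identification to measure them, since it sees only right sign muons. The normalization $\xi$ is unknown within a compact interval of positive numbers.

Energy reconstruction is either exact or described by a known, continuous, positive kernel, common to all events. We assume that the smearing is injective, as it is for a Gaussian of constant width. Reconstructed energies in a compact interval are collected in finitely many bins. As in \cite{FHL}, muons from $\tau$ decays and other backgrounds are neglected.

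If the charge is misidentified with known probability $\eta\in[0,\frac12]$, each polarity yields the two samples
\begin{equation}
W=(1-\eta)w+\eta r,\qquad R=(1-\eta)r+\eta w .
\end{equation}
The value $\eta=\frac12$ describes a charge-blind detector, which measures only $w+r$.

A point $p$ denotes the six oscillation parameters, $\xi$ and the profile. The set of all points is compact, and so is the subset belonging to each ordering. Primes refer to a second point $p'$.

\section{Rates without Charge Identification}\label{sec:rates}

The first step is that the two summed spectra already fix both channels.

\medskip\noindent{\bf Proposition 1.} {\it Let $X$ and $Z$ be entire functions such that, on some energy interval,
\begin{equation}
g_e\sigma X(u)+g_\mu\bar\sigma Z(-u)=0,\qquad g_e\bar\sigma X(-u)+g_\mu\sigma Z(u)=0 .\label{null}
\end{equation}
Then $X=Z=0$. In particular, the charge-blind spectra of the two polarities determine $\xi$, $P_{e\mu}$ and $P_{\mu\mu}$.}

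\medskip\noindent{\it Proof.} The flux ratio is $\rho(u)=g_e/g_\mu=6(u-u_0)/(3u-2u_0)$, with $u_0=L/2E_\mu$. Move the $Z$ terms to the right and multiply the two equations. The cross sections cancel, leaving
\begin{equation}
\rho(u)^2X(u)X(-u)=Z(u)Z(-u).
\end{equation}
Both sides are meromorphic, so this holds for all $u$. The right side and $X(u)X(-u)$ are even. The function $\rho^2$ is not, since its only pole is at $2u_0/3$. Thus $X(u)X(-u)\equiv0$, which gives $X=0$ and then $Z=0$.

For the last claim take $X=\xi P_{e\mu}-\xi'P'_{e\mu}$ and $Z=\xi P_{\mu\mu}-\xi'P'_{\mu\mu}$, and use $Z(0)=\xi-\xi'$. \hfill$\square$

\medskip
Only analyticity and eq.~(\ref{cross}) were used. The proposition therefore also holds with sterile neutrinos, or with energy independent non-standard matter potentials.

\medskip\noindent{\bf Proposition 2.} {\it If two points of opposite ordering give the same charge-blind spectra, then $\eps=\eps'=0$, $\xi=\xi'$, $q=q'$ and $\Delta'=-\Delta$.}

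\medskip\noindent{\it Proof.} By Proposition~1 the two points share $\xi$, $P_{e\mu}$ and $P_{\mu\mu}$. They therefore share the trigonometric polynomials of eq.~(\ref{low}). That of $P_{\mu\mu}$ has three distinct positive frequencies if $\alpha>0$ and at most one if $\alpha=0$. So $\alpha$ and $\alpha'$ are both positive or both zero.

Suppose they are positive. The lowest frequency is $\dm{21}$. The highest belongs to the pair $31$ for normal ordering and to $32$ for inverted ordering. Matching frequencies thus interchanges the labels $1$ and $2$, as in the vacuum methods of \cite{PP,GJK}. The three non-zero products $|U_{\mu j}U_{\mu k}|^2$ then give $|U_{\mu1}|=|U'_{\mu2}|$ and $|U_{\mu2}|=|U'_{\mu1}|$.

Put $\tau_j=|U_{ej}U_{\mu j}|$. From $P_{e\mu}$ we get
\[
\tau_1\tau_2=\tau_1'\tau_2'>0,\qquad \tau_1\tau_3=\tau_2'\tau_3',\qquad \tau_2\tau_3=\tau_1'\tau_3' .
\]
If $\tau_3>0$, these give $\tau_1=\tau_2'$ and $\tau_2=\tau_1'$. If $\tau_3=0$, then $\tau_3'=0$, and unitarity gives $\tau_1=\tau_2$ and $\tau_1'=\tau_2'$, with the same conclusion. Hence $|U_{e1}|=|U'_{e2}|$ and $|U_{e2}|=|U'_{e1}|$. This contradicts $|U_{e1}|>|U_{e2}|$ holding at both points.

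So $\alpha=\alpha'=0$. The cubic coefficient in eq.~(\ref{cubic}) has the sign of $\Delta$ unless $s=0$. This forces $s=s'=0$. Then $P_{\mu\mu}=1-q\sin^2(k/2)$, which fixes $q$ and $|\Delta|$. \hfill$\square$

\medskip
For $\alpha>0$ and equal orderings, the same matching gives $|U_{ej}|=|U'_{ej}|$. The charge-blind spectra thus also determine $\theta_{13}$ without an Earth model.

\section{Statistical Methods}\label{sec:stat}

The data are $n_B$ independent Poisson counts $n_i$ with means $N\mu_i(p)$. The index runs over bins, samples and polarities. We measure the separation of two points by
\begin{equation}
h_\eta(p,p')^2=\sum_i\Big(\sqrt{\mu_i(p)}-\sqrt{\mu_i(p')}\Big)^2 .
\end{equation}
Let $h_\eta(p)$ be the minimum over all $p'$ of opposite ordering. Merging samples can only decrease this distance, so $h_\eta\ge h_{1/2}$.

Consider the test which reports the ordering of the point minimizing $\sum_i(\sqrt{n_i}-\sqrt{N\mu_i})^2$. It needs no knowledge of the true parameters. At every true point $p$ it satisfies
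\begin{equation}
{\rm Prob}_p({\rm wrong\ ordering})\le3^{n_B}\,e^{-Nh_\eta(p)^2/8}.\label{suff}
\end{equation}
To see this, put $z_i=\sqrt{n_i}-\sqrt{N\mu_i(p)}$. The Chernoff exponent for a Poisson variable of mean $m$ at level $n$ obeys
\begin{equation}
m-n+n\ln(n/m)\ge(\sqrt n-\sqrt m)^2 .\label{ch}
\end{equation}
Hence ${\rm Prob}(|z_i|\ge z)\le2e^{-z^2}$, and integration gives $\langle e^{z_i^2/2}\rangle\le3$. By the triangle inequality an error requires $\sum z_i^2\ge Nh_\eta(p)^2/4$. Markov's inequality then yields eq.~(\ref{suff}). Eq.~(\ref{ch}) also shows that the Poisson $\chi^2$ of \cite{FHL}, evaluated on the expected counts and minimized over the wrong ordering, is at least $2Nh_\eta(p)^2$.

For the converse we use Le~Cam's inequality \cite{Tsy}. The two error probabilities of any test between distributions $f$ and $f'$ sum to at least $\frac12(\sum\sqrt{ff'})^2$. For Poisson counts this gives, for every test and every pair of opposite ordering,
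\begin{equation}
{\rm Prob}_p({\rm wrong})+{\rm Prob}_{p'}({\rm wrong})\ge\tfrac12\,e^{-Nh_\eta(p,p')^2}.\label{nec}
\end{equation}

\section{Results}\label{sec:results}

Let $p^*$ be the point $p$ with $\Delta\to-\Delta$ and all else unchanged. We set $I_\eta=0$ at $\eps=0$. Below, $c$ and $C$ are positive constants which may change from line to line. They depend on the setup, the binning and the parameter ranges, but not on $p$ or $\eta$.

\medskip\noindent{\bf Theorem 1.} {\it Let the profile be unknown within the class (\ref{class}). For every sufficiently fine finite binning and all $p$,
\[
c\,\eps^4\le h_{1/2}(p)^2\le h_{1/2}(p,p^*)^2\le C\eps^4 .
\]}

\noindent{\bf Theorem 2.} {\it Let the density be constant, with $\Phi$ unknown within a compact subinterval of $(0,2\pi)$. For every sufficiently fine finite binning, all $p$ and all $\eta\in[0,\frac12]$,
\[
c\,I_\eta\le h_\eta(p)^2\le h_\eta(p,p^*)^2\le C I_\eta .
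\]
The last inequality holds for every profile in the class (\ref{class}).}

\medskip
With eqs.~(\ref{suff}) and~(\ref{nec}), these are the laws (\ref{law1}) and~(\ref{law2}). At a fixed small error probability, one test succeeds at every $p$ once $N\ge C\eps^{-4}$, or $N\ge C/I_\eta$ respectively. No test succeeds at both $p$ and $p^*$ with less than a fixed fraction of this exposure, even if it is given all the other parameters.

\subsection*{Upper bounds on the distance}

By eq.~(\ref{exp}), $|P_{\mu\mu}-P^*_{\mu\mu}|\le C\eps^2$ and $|S_{\mu e}|\le C\eps$. At $s=0$ the state $3$ decouples in eq.~(\ref{Mt}), and $S_{\mu e}$ does not depend on the sign of $\Delta$. Hence $|S_{\mu e}-S^*_{\mu e}|\le Cs$. In each bin, therefore,
\[
|r-r^*|\le C\eps^2,\qquad |\sqrt w-\sqrt{w^*}|\le Cs,\qquad |w-w^*|\le Cs\eps .
\]
Moreover $r\ge c$. This follows by compactness, because the entire function $P_{\mu\mu}$ equals $1$ at $u=0$ and cannot vanish on an interval.

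The sample $R$ thus contributes at most $C\eps^4$ to $h_\eta^2$. For the sample $W$ there are two cases:
\begin{align*}
\eta\le\eps^2:\quad&(\sqrt W-\sqrt{W^*})^2\le(\sqrt w-\sqrt{w^*})^2+(\sqrt r-\sqrt{r^*})^2\le C(s^2+\eps^4),\\
\eta>\eps^2:\quad&(\sqrt W-\sqrt{W^*})^2\le(W-W^*)^2/W\le C(s^2\eps^2/\eta+\eps^4).
\end{align*}
Since $\eps^4\le8(s^4+\alpha^4)\le8I_\eta$, we obtain $h_\eta(p,p^*)^2\le CI_\eta$. Finally $I_{1/2}\le2\eps^4$.

\subsection*{Lower bound without charge identification}

Let $D(p,p')$ be the sum over bins and polarities of the absolute differences of $w+r$. By Cauchy--Schwarz $D\le Ch_{1/2}$, so it suffices to prove $D\ge c\eps^2$. We use the following elementary fact. If continuous spectra $f_j$ converge uniformly to $f$ and the bin widths tend to zero, then $\sum_{\rm bins}|\int f_j|\to\int|f|$.

Suppose the claim fails. Then there is a sequence of pairs $(p,p')$ of opposite ordering, and of binnings with widths tending to zero, along which $D/\eps^2\to0$. We suppress the sequence index and pass to convergent subsequences as needed. The two limit points have equal smeared spectra, and so equal true spectra. By Proposition~2,
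\[
\kappa=\eps^2+\eps'^2+|\xi-\xi'|+|q-q'|+\big||\Delta|-|\Delta'|\big|\;\to\;0 .
\]
Let $\hat a,\hat b,\hat a',\hat b'$ be the limits of $a,b,a',b'$ divided by $\sqrt\kappa$. Let $\nu_1,\nu_2,\nu_3$ be the limits of $\xi-\xi'$, $q-q'$ and $|\Delta|-|\Delta'|$ divided by $\kappa$. By the definition of $\kappa$, these seven numbers are not all zero.

By eq.~(\ref{exp}), $(\xi P_{e\mu}-\xi'P'_{e\mu})/\kappa$ and $(\xi P_{\mu\mu}-\xi'P'_{\mu\mu})/\kappa$ converge, uniformly for bounded real $u$, to the entire functions
\begin{align}
X&=\xi(\hat Q-\hat Q'),\\
Z&=\xi(\hat T-\hat T')+\big(\nu_1\partial_\xi+\nu_2\partial_q+\nu_3\partial_{|\Delta|}\big)\Big[\xi-\xi q\sin^2\frac{u\Delta}2\Big].\label{Z}
\end{align}
Hats mean that the quadratic forms are evaluated on the rescaled limits. All other parameters take their limit values, so $\Delta'=-\Delta$ and $q'=q$. The two limit profiles may differ. Since $D/\kappa\to0$, eq.~(\ref{null}) holds, and Proposition~1 gives $X=Z=0$. We now show in three steps that all seven numbers vanish.

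\emph{(i)} The derivative terms in eq.~(\ref{Z}) are $O(u)$. By eq.~(\ref{T}), $Z/u^2$ approaches a trigonometric polynomial in which $\sin(u\Delta)$ has the coefficient
\[
-\tfrac12\xi q\,(\hat a^2Y+\hat a'^2Y') .
\]
The two contributions add because $\Delta'=-\Delta$. As $Y,Y'>0$, we get $\hat a=\hat a'=0$.

\emph{(ii)} Now $X=0$ reads $s_{23}^2\hat b^2|F(k)|^2=s_{23}'^2\hat b'^2|F'(-k)|^2$ for all real $k$, where $F'$ is the function $F$ for the primed profile. We have
\[
|F(k)|^2=2\,\re\!\int_0^1e^{ik\ell}\,\Gamma(\ell)\,d\ell,\qquad \Gamma(\ell)=\int_0^{1-\ell}e^{-i(\phi(y+\ell)-\phi(y))}dy .
\]
Uniqueness of the Fourier transform gives $s_{23}^2\hat b^2\,\Gamma=s_{23}'^2\hat b'^2\,\overline{\Gamma'}$ on $(0,1)$. Integrate over $\ell$ and take imaginary parts. Since $\int\Gamma=G(0,0)$, this gives $-s_{23}^2\hat b^2Y=s_{23}'^2\hat b'^2Y'$. Hence $\hat b=\hat b'=0$.

\emph{(iii)} Only the derivative terms remain in $Z$. The three derivatives span the functions $1$, $\cos u\Delta$ and $u\sin u\Delta$, and so are linearly independent. Hence $\nu_1=\nu_2=\nu_3=0$.

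This contradiction proves Theorem~1. \hfill$\square$

\subsection*{Lower bound with charge identification}

Theorem~1 gives $h_\eta(p)^2\ge c\eps^4$ for all $\eta$. This proves Theorem~2 whenever $I_\eta\le C\eps^4$. That covers $\eta\ge\frac14$, or $s\le\alpha^2$, or $\eps\ge\eps_0$ for any fixed $\eps_0>0$.

It remains to treat $\eta<\frac14$, $s>\alpha^2$ and small $\eps$. We claim that in this region, for every $p'$ of opposite ordering,
\begin{equation}
D_w\equiv\sum_{\rm bins}|w_+-w_+'|\ge c\,s\eps .\label{Dw}
\end{equation}

For constant density,
\begin{equation}
F(k)=i\,\frac{e^{-ik}-e^{-i\Phi}}{k-\Phi},\label{Fc}
\end{equation}
and $|F(0)|\ge c$ in the assumed range of $\Phi$. We first note that the total rate $\sum w_+$ is $\asymp\eps^2$. For small $\eps$ this follows from eq.~(\ref{Q}), since $F(0)\neq0$ and $F(k)$ is not constant. For other $\eps$ it follows by compactness, because $P_{e\mu}\not\equiv0$. Indeed $\tau_1\tau_2>0$ if $\alpha>0$, and for $\alpha=0$ the $u^2$ coefficient of $P_{e\mu}$ is $s_{23}^2c_{13}^2b^2|F(0)|^2>0$.

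Suppose now that $D_w/(s\eps)\to0$ along a sequence with $\eps\to0$ and bin widths tending to zero. Comparing total rates gives $\eps'\le C\eps$.

We need a finer expansion than eq.~(\ref{exp}). By eq.~(\ref{Mt}), $\tilde S_{31}$ is odd in $s$, so $\tilde S_{31}=-iubF(k)+O(s\eps)$. The element $\tilde S_{21}$ is even in $s$ and vanishes at $\alpha=0$, so it differs from its value at $s=0$ by $O(\alpha s^2)$. That value is a power series in $u\dm{21}$ without constant term. Therefore
\begin{equation}
P_{e\mu}=\beta_2u^2+\beta_3u^3+u^2\Psi+O(s\eps^2+\eps^4),\qquad \Psi=2\,\re[\zeta F(k)]+\lambda|F(k)|^2 .
\end{equation}
Here $\beta_2,\beta_3$ do not depend on $u$, while $\zeta=s_{23}c_{23}ab\,e^{i\delta}\overline{F(0)}$ and $\lambda=s_{23}^2b^2$. Note that $|\zeta|+\lambda\asymp s\eps$.

Divide $\xi P_{e\mu}-\xi'P'_{e\mu}$ by
\[
\kappa=|\zeta|+\lambda+|\zeta'|+\lambda'+|\xi\beta_2-\xi'\beta_2'|+|\xi\beta_3-\xi'\beta_3'| .
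\]
The remainders are $o(\kappa)$, because $s>\alpha^2$ implies $\eps^3\le4s(s^2+\alpha)$ and because $\eps'\le C\eps$. In the limit we obtain
\begin{equation}
\hat\beta_2+\hat\beta_3u+\xi\hat\Psi-\xi'\hat\Psi'=0 ,\label{lim2}
\end{equation}
first on the energy interval and then, by analyticity, for all real $u$. The rescaled coefficients $\hat\beta_2,\hat\beta_3,\hat\zeta,\hat\lambda,\hat\zeta',\hat\lambda'$ are not all zero.

Letting $u\to\infty$ gives $\hat\beta_2=\hat\beta_3=0$. Exponentials of different frequencies are linearly independent over the rational functions. By eq.~(\ref{Fc}), the coefficient of $e^{-iu\Delta}$ in $\hat\Psi$ is
\[
\frac{i\hat\zeta}{u\Delta-\Phi}-\frac{\hat\lambda e^{i\Phi}}{(u\Delta-\Phi)^2}.
\]
Its coefficient in $\hat\Psi'$ is either zero or a rational function whose only pole is at $u=\Phi'/\Delta'$. The resonances $\Phi/\Delta$ and $\Phi'/\Delta'$ have opposite signs, so the poles cannot cancel. Hence $\hat\zeta=\hat\lambda=0$, and by symmetry $\hat\zeta'=\hat\lambda'=0$. This contradiction proves eq.~(\ref{Dw}).

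Finally, write $h=h_\eta(p,p')$ and use $(1-2\eta)w=(1-\eta)W-\eta R$. Since $\sum W\le C(\eps^2+\eta)$ and $\sum R\le C$, Cauchy--Schwarz gives
\[
c\,s\eps\le2\sum|W-W'|+2\eta\sum|R-R'|\le Ch\big(\sqrt{\eps^2+\eta}+h\big).
\]
If $h\le\sqrt{\eps^2+\eta}$, this yields $h^2\ge c\,s^2\eps^2/(\eps^2+\eta)$. Otherwise $h^2>\eps^2\ge s^2$, and the same bound holds. Together with $h^2\ge c\alpha^4$, this proves Theorem~2. \hfill$\square$

\subsection*{Consequences}

\emph{No threshold in $\theta_{13}$.} For $\alpha>0$, a charge-blind exposure $C\alpha^{-4}$ finds the ordering for all $\theta_{13}$, all $\delta$ and all admissible profiles at once. This connects the regime of \cite{FHL} with the point $\theta_{13}=0$ of \cite{GW}, and excludes blind spots between them.

\emph{The reach for $\dm{21}=0$.} In this limit Theorem~2 gives the reach
\begin{equation}
\sin^22\theta_{13}\asymp\frac1N+\sqrt{\frac\eta N}.
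\end{equation}
The charge-blind reach thus scales as the square root of the ideal one, which is the pattern of the values $10^{-2}$ and $10^{-4}$ in \cite{FHL}. It was argued there that more statistics cannot overcome charge misidentification. For the ordering, misidentification changes the exponent but sets no floor. There is no floor even for an unknown, energy dependent $\eta$, since one may merge the samples and apply Theorem~1.

\emph{The value of charge identification.} For constant density, perfect identification reduces the exposure by a factor
\begin{equation}
\frac{I_0}{I_{1/2}}\asymp\frac{s^2+\alpha^4}{(s+\alpha)^4}.
\end{equation}
For general profiles this is an upper bound on the gain. The factor is largest, of order $\alpha^{-2}$, at $s\asymp\alpha$, and stays bounded for $s\le\alpha^2$. A misidentification rate $\eta\le(s+\alpha)^2$ already gives the full benefit up to a constant.

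\section{Conclusions}

The charge-blind muon spectra of the two polarities determine the appearance and disappearance probabilities separately. They admit no sign degeneracy unless $\theta_{13}$ and $\dm{21}$ both vanish. This holds in the full three neutrino framework, including the measured parameter values, with an unknown profile satisfying eq.~(\ref{class}). Finitely many bins suffice. The optimal exposure is of order $(s+\alpha)^{-4}$ without charge identification. For constant density below the magic baseline, eq.~(\ref{law2}) gives it for every misidentification rate.

The constants and the required bin width come from compactness and analytic continuation. We have not computed them, and they may be unfavourable for a narrow energy window or a very large class of profiles. Our results therefore give no numerical forecast for a particular detector. We also assumed known cross sections, a common energy response and no $\tau$ background. Optimality refers to a fixed binning. At exactly maximal $\theta_{23}$, unlimited energy resolution could exploit the disappearance dip \cite{HS} further.

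\end{document}
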